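\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\numberwithin{equation}{section}
\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ga}{\widehat\Gamma}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\RHom}{\operatorname{RHom}}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

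\title{Gamma conjecture II for a quadric projective bundle\\ from four growth bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xiaobin Li proved Gamma conjecture II for the Fano fourfold
$X=\PP_{Q^3}(\OO\oplus\OO(1))$ and found its Stokes and central connection
matrices at the unit Novikov point. We give a short proof of this theorem.
The central charge of the structure sheaf is the Laplace transform of a
positive measure in two variables, so the arithmetic--geometric mean
inequality bounds it at complex critical points as well as at the real one.
This controls three line bundle sections, each along a single ray. A Mellin
integral gives a fourth bound, for the spinor bundle. A half-turn symmetry
and the triangularity of the Euler form then determine all eight canonical
columns. The proof needs no asymptotic expansion of an integral, no transport
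of canonical solutions in the Novikov variables, and no wall crossing.
\end{abstract}

\noindent\textbf{Keywords.} Quantum cohomology; Gamma conjecture; Stokes
matrix; Exceptional collection; Stokes filtration.

\section{Introduction and main results}\label{sec:intro}

Let $Q\subset\PP^4$ be a smooth quadric threefold, and let
\[
 \pi:X=\PP_Q(\OO\oplus\OO(1))\longrightarrow Q
\]
be the bundle of one-dimensional quotients. The quantum differential equation
of $X$ has two distinguished kinds of solutions. The Gamma framing attaches a
solution to each object of $D^b(X)$ by prescribing its behavior at $z=\infty$.
The canonical solutions are singled out by exponential asymptotics on a sector
at $z=0$. Gamma conjecture II \cite{GGI} says that the canonical solutions come
from a full exceptional collection. Li \cite{Li} proved this for $X$, with an
explicit collection at a specified parameter and phase. We reprove Li's theorem
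by a shorter argument.

\subsection{The main result}

We keep the notation of \cite{Li}, and write tensor products by juxtaposition.
Put $L=\pi^*\OO_Q(1)$, $U=\OO_\pi(1)$, $H=c_1(L)$ and $\xi=c_1(U)$. The Novikov
monomial of a curve class with $H$-degree $d$ and $\xi$-degree $e$ is $q^dr^e$.
Let $S$ be the spinor bundle on $Q$, of rank two and degree $-1$, and set
$S_0=\pi^*S$ and $S_1=S_0U$. The quotient $\OO\oplus\OO(1)\to\OO$ defines a
section $j:Q\to X$. Finally, let $V$ be the pullback of
$\Omega^1_{\PP^4}(1)$ to $X$, and let
\begin{equation}\label{extension}
 0\longrightarrow VU\longrightarrow F\longrightarrow L\longrightarrow0
\end{equation}
be a nonsplit extension. Proposition~\ref{collection} shows that its class
exists and is unique up to a scalar.

At $q=r=1$, the Gamma section of an object $E$ is
\[
 \fs(E)=(2\pi)^{-2}\,Y_\infty\bigl(\Ga_X\Ch(E)\bigr),
 \qquad Y_\infty=\mathcal L(z)z^{-\mu}z^\rho .
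\]
Here $\mathcal L$ is the fundamental solution normalized at large radius,
$\mu$ is the grading operator, $\rho=c_1(X)\cup$, and
$\Ch=\sum_p(2\pi\ii)^p\ch_p$. The canonical columns $y_i$ at a phase $\phi$ are
listed by decreasing $\Im(e^{-\ii\phi}u_i)$, where $u_i$ are the eigenvalues of
$c_1(X)\star$. Their Stokes matrix has entries $[y_i,y_l)$, where
\begin{equation}\label{pairing}
 [y,y')=\bigl(y(e^{-\pi\ii}z),\,y'(z)\bigr)
\end{equation}
and $(\ ,\ )$ is the Poincar\'e pairing. Section~\ref{sec:flat} recalls these
notions.

\begin{theorem}[Li {\cite[Theorem 1.1]{Li}}]\label{main}
Let $q=r=1$ and $\phi_0=-\arctan(1/100)$. The objects
\begin{equation}\label{foundation}
 (B_1,\ldots,B_8)=
 \bigl(L^{-1},\ j_*\OO_Q(-1)[3],\ \OO,\ S_0L[-1],\ S_1,\ F[1],\ L,\ U\bigr)
\end{equation}
form a full exceptional collection. Their Gamma sections are the columns of a
normalized canonical fundamental solution $Y_{\phi_0}$ at phase $\phi_0$, with
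exponents
\begin{equation}\label{exponents}
 (u_1,\ldots,u_8)=(a+\ii b,\ -a+\ii b,\ T,\ 2,\ -2,\ -T,\ a-\ii b,\ -a-\ii b).
\end{equation}
Here $a,b>0$, and $T$ is the simple eigenvalue of largest real part. The Stokes
matrix is
\begin{equation}\label{stokes}
 S_{\phi_0}=\begin{pmatrix}
 1&-1&5&-16&20&-65&14&19\\
 0&1&1&-4&0&-5&5&1\\
 0&0&1&-4&4&-16&5&6\\
 0&0&0&1&0&4&-4&-4\\
 0&0&0&0&1&-4&0&4\\
 0&0&0&0&0&1&-1&-6\\
 0&0&0&0&0&0&1&1\\
 0&0&0&0&0&0&0&1
 \end{pmatrix}.
\end{equation}
The central connection matrix, defined by
$Y_{\phi_0}=Y_\infty\mathcal C_{\phi_0}$, has columns
$(2\pi)^{-2}\Ga_X\Ch(B_i)$, given explicitly by \eqref{gammalog} and
\eqref{characters}. In particular, Gamma conjecture II holds for $X$.
\end{theorem}

\subsection{The strategy of proof}

An estimate along one ray does not characterize a canonical column, because a
faster decaying column can be added without affecting it. The proof in
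\cite{Li} removes this ambiguity analytically. It establishes full expansions
of the spinor sections on sectors wider than $\pi$, and obtains line bundle
columns by transport around a small loop in $q$. It then rotates the eight
columns to a common phase and follows them across two walls to $q=1$.

We remove the ambiguity algebraically. The canonical basis and the basis
$\fs(B_i)$ both have unitriangular Gram matrices for \eqref{pairing}. Hence, if
$\fs(B_k)$ involves only $y_k$ and columns that have already been identified,
then $\fs(B_k)=\pm y_k$ (Lemma~\ref{gram}). It is therefore enough to know that
certain coefficients vanish. An upper bound for one scalar component, along one
ray, gives such information (Lemma~\ref{growth}).

Four bounds suffice. Three of them come from a single formula. In the
coordinates $q=h^3/(4v)$ and $r=v(v+h)$, the central charge of $\OO$ is
\[
 \int_{\R^4}e^{-hW_1-vW_2}\,dx,\qquad\text{where}\quad W_1\ge4,\quad W_2\ge2 .
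\]
At $q=r=1$, the number $4h+2v$ is an eigenvalue of $c_1(X)\star$. The formula
remains valid for complex $h,v$ with positive real parts, and the branch of
$\log q$ then records a twist by a power of $L$. This bounds the sections of
$L^{-1}$, $\OO$ and $L$. The bound for $S_0$ follows by taking absolute values
in a Mellin integral. The four bounds identify the columns with $\Re u_i>0$,
and the half-turn $z\mapsto e^{\pi\ii}z$ leads to the others. Throughout, we use
only the one canonical basis at $q=r=1$ and phase $\phi_0$.

\subsection{Related works}

Gamma conjecture II, due to Galkin, Golyshev and Iritani \cite{GGI}, refines a
conjecture of Dubrovin \cite{Dubrovin}. It is known for Grassmannians
\cite{GGI}, toric Fano manifolds \cite{FZ} and quadrics \cite{HK}. Hu, Ke, Li
and Su proved it for del Pezzo surfaces \cite{HKLSu}, and Hu, Ke, Li and Song
proved it for Milnor hypersurfaces \cite{HKLSong}. The last two papers start
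from the section of the structure sheaf and apply Iritani's Galois action
\cite{Iritani} near a boundary of the parameter space. We also use the Galois
action, but only as an identity between central charges.

The closest work is \cite{Li}, and several of our ingredients are found there.
These are the quantum ring and its spectrum, the description of $B_2$ and $B_6$
as mutations \cite[Proposition 4.12]{Li}, the Mellin--Bessel formula
\cite[Theorem 3.1]{Li}, the positive integral for real parameters
\cite[Proposition 3.11]{Li}, and the half-turn identity \cite[Lemma 4.2]{Li}.
We prove what we need of each, so no result of \cite{Li} is assumed. The other
theorems of that paper, on higher-dimensional quadrics and on mirror geometry,
are not treated here.

Positive mirror integrals for the structure sheaf go back to Iritani
\cite{Iritani,Periods}. Galkin and Iritani \cite{GI} estimate them by convexity
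at the real critical point. Comparing growth rates along a ray is standard; see
\cite[Section 3.3]{GGI}, \cite[Lemma 2.6]{HK} and \cite[Remark 3.13]{Li}. The
interplay of the Stokes filtration with the pairing is developed by Hertling and
Sabbah \cite{HS}, and Sanda and Shamoto \cite{SS} apply it to Fano complete
intersections. Our contribution is the bound at the complex critical points,
and the observation that four one-ray bounds determine the whole basis.

Section~\ref{sec:quantum} constructs the exceptional collection and computes
the spectrum. Section~\ref{sec:bounds} proves the four bounds, and
Section~\ref{sec:columns} deduces Theorem~\ref{main}.

\section{Quantum cohomology and the exceptional collection}\label{sec:quantum}

\subsection{Characteristic classes}

The fourfold $X$ is a smooth divisor of class $2H$ in the toric variety
$\PP_{\PP^4}(\OO\oplus\OO(1))$. The toric divisors have classes $H$ (five
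times), $\xi$ and $\xi-H$. Thus $c_1(X)=2H+2\xi$, and
\[
 H^*(X)=\C[H,\xi]/(H^4,\xi(\xi-H)),\qquad \int_XH^3\xi=2,
\]
\[
 \Ga_X=\frac{\Gamma(1+H)^5\,\Gamma(1+\xi)\,\Gamma(1+\xi-H)}{\Gamma(1+2H)} .
\]
The Taylor series
$\log\Gamma(1+x)=-\gamma x+\sum_{k\ge2}\zeta(k)(-x)^k/k$, with $\gamma$ the
Euler constant, gives
\begin{equation}\label{gammalog}
 \log\Ga_X=-2\gamma(H+\xi)+\zeta(2)H^2+\frac{\zeta(3)}3\,(4H^3-2H^2\xi).
\end{equation}
The spinor bundle satisfies $S^\vee\cong S(1)$ and fits into an exact sequence
\cite{Ottaviani}
\begin{equation}\label{spinorsequence}
 0\longrightarrow S\longrightarrow\OO_Q^{\oplus4}\longrightarrow S(1)
 \longrightarrow0 .
\end{equation}
Hence $\ch(S_0)=4/(1+e^H)=2-H+H^3/12$.

\subsection{The collection and its Euler matrix}

We use the following standard facts. The collection $(S,\OO,\OO(1),\OO(2))$ on
$Q$ is full exceptional \cite{Kapranov}. There is a semiorthogonal
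decomposition $D^b(X)=\langle\pi^*D^b(Q),\,\pi^*D^b(Q)\otimes U\rangle$, and
$\pi^*$ is fully faithful \cite{Orlov}. Two operations preserve full
exceptional collections \cite{Bondal}. One moves the last object to the front
and tensors it with the canonical bundle. The other replaces an adjacent pair
$(E,E')$ by $(\mathbb L_EE',E)$, where $\mathbb L_EE'$ is the cone of
$\RHom(E,E')\otimes E\to E'$.

\begin{proposition}[The exceptional collection]\label{collection}
One has $\operatorname{Ext}^1(L,VU)=\C$. The collection \eqref{foundation} is
full exceptional, and its Euler matrix $(\chi(B_i,B_l))$ is \eqref{stokes}. In
$K_0(X)$,
\begin{equation}\label{classes}
 [B_2]=[U^{-1}]-[L^{-1}],\qquad [B_4]=[S_0]-4[\OO],\qquad
 [B_6]=[LU]-5[U]-[L].
\end{equation}
\end{proposition}

\begin{proof}
Since $\omega_Q=\OO(-3)$, the first operation and a twist give the full
exceptional collections
\begin{equation}\label{basecollections}
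 (\OO(-1),\OO,S(1),\OO(1))\qquad\text{and}\qquad(\OO(-1),S,\OO,\OO(1))
\end{equation}
on $Q$. Placing them in the two blocks yields
$(L^{-1},\OO,S_0L,L,\,L^{-1}U,S_1,U,LU)$. The projection formula reads
\begin{equation}\label{projection}
 \RHom_X(\pi^*G,\ \pi^*G'\otimes U)=\RHom_Q(G,\ G'\oplus G'(1)).
\end{equation}
By semiorthogonality in \eqref{basecollections}, this vanishes when $(G,G')$ is
$(\OO(1),\OO(-1))$, $(S(1),\OO(-1))$ or $(\OO(1),S)$. We may therefore reorder
the collection as
\begin{equation}\label{intermediate}
 (E_1,\ldots,E_8)=(L^{-1},\ \OO,\ L^{-1}U,\ S_0L,\ S_1,\ L,\ U,\ LU).
\end{equation}

We now make three mutations. First, $\RHom(\OO,L^{-1}U)=\C$ is spanned by the
natural map $L\to U$, whose zero divisor is $j(Q)$. As $j^*U$ is trivial, there
is an exact sequence
\begin{equation}\label{sectionsequence}
 0\longrightarrow\OO\longrightarrow L^{-1}U\longrightarrow j_*\OO_Q(-1)
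 \longrightarrow0,
\end{equation}
and $\mathbb L_\OO(L^{-1}U)=j_*\OO_Q(-1)$. Second, the Euler sequence
$0\to V\to\OO^{\oplus5}\to L\to0$ gives $\mathbb L_U(LU)=VU[1]$. Third, the same
sequence shows that $R\Gamma(V)=0$ and $R\Gamma(VL^{-1})=\C[-1]$. So
$\RHom(L,VU)=\C[-1]$ by \eqref{projection}, and $\mathbb L_L(VU[1])=F[1]$. Up to
shifts, the result of these mutations is \eqref{foundation}. The classes
\eqref{classes} are read off from \eqref{sectionsequence} tensored with
$U^{-1}$, from \eqref{spinorsequence}, and from \eqref{extension} and the Euler
sequence.

On $Q$ we have $\chi(\OO(k))=0,1,5,14,30$ for $k=-1,\ldots,3$. From
\eqref{spinorsequence} we get $\chi(S(k))=0,4,16$ for $k=0,1,2$, and
$\chi(S(1),S)=-1$. Together with \eqref{projection}, these values give
\[
 \bigl(\chi(E_i,E_l)\bigr)=\begin{pmatrix}
 1&5&6&16&20&14&19&44\\
 0&1&1&4&4&5&6&19\\
 0&0&1&0&4&0&5&14\\
 0&0&0&1&0&4&4&20\\
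 0&0&0&0&1&0&4&16\\
 0&0&0&0&0&1&1&6\\
 0&0&0&0&0&0&1&5\\
 0&0&0&0&0&0&0&1
 \end{pmatrix}.
\]
The classes of $B_1,\ldots,B_8$ are
$E_1,\ E_2-E_3,\ E_2,\ -E_4,\ E_5,\ E_8-5E_7-E_6,\ E_6,\ E_7$.
This change of basis turns the matrix above into \eqref{stokes}.
\end{proof}

In particular, the Chern characters of $B_1,\ldots,B_8$ are
\begin{equation}\label{characters}
 \begin{gathered}
 e^{-H},\quad 1-e^{\xi-H},\quad 1,\quad -2-H+\tfrac1{12}H^3,\\
 \bigl(2-H+\tfrac1{12}H^3\bigr)e^\xi,\quad e^{H+\xi}-5e^\xi-e^H,\quad e^H,\quad e^\xi .
 \end{gathered}
\end{equation}

\subsection{Flat sections and the mirror series}\label{sec:flat}

At $q=r=1$, flat sections are the solutions of
\[
 z\partial_zy-z^{-1}c_1(X)\star y+\mu y=0,\qquad \mu|_{H^{2p}(X)}=p-2,
\]
on the universal cover of $\C^*$. We quote three results.

\begin{enumerate}[label=(\Alph*),itemsep=3pt,topsep=3pt]
\item\label{factA} \emph{Gamma framing}
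(\cite[Proposition 2.10]{Iritani}, \cite[Sections 2.3 and 3.4]{GGI}).
The matrix $Y_\infty$ is a fundamental solution. The pairing \eqref{pairing} of
two flat sections does not depend on $z$, and $[\fs(E),\fs(E'))=\chi(E,E')$.
For $\alpha\in H^*(X)$ one has $(1,\mathcal L(z)\alpha)=(J(1,1,-z),\alpha)$,
where $J(q,r,z)$ is the small $J$-function.

\item\label{factB} \emph{Canonical columns}
(\cite{BJL}, \cite[Proposition 2.5.1]{GGI}).
Suppose that $c_1(X)\star$ has simple eigenvalues $u_i$, and that the numbers
$\Im(e^{-\ii\phi}u_i)$ are distinct. Let $e_i$ be the corresponding idempotents,
and choose signs for $\psi_i=\pm(e_i,e_i)^{-1/2}e_i$. Then there is a unique
basis of flat sections with asymptotic expansions
$y_i\sim e^{-u_i/z}(\psi_i+O(z))$ as $z\to0$ in a sector
$|\arg z-\phi|<\pi/2+\varepsilon$. Such a basis is called a normalized canonical
fundamental solution at phase $\phi$.

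\item\label{factC} \emph{Mirror theorem} (\cite[Theorem 0.1]{Givental}).
Let $R_k(D,z)$, for $k\in\Z$, be determined by $R_0=1$ and
$(D+kz)R_k=R_{k-1}$, as rational functions. Then
\begin{equation}\label{J}
 \begin{gathered}
 J(q,r,z)=q^{H/z}r^{\xi/z}\sum_{d,e\ge0}q^dr^eJ_{d,e}(z),\\
 J_{d,e}(z)=\frac{R_d(H,z)^5}{R_{2d}(2H,z)}\,R_e(\xi,z)\,R_{e-d}(\xi-H,z).
 \end{gathered}
\end{equation}
\end{enumerate}

Givental's theorem for nef hypersurfaces in toric manifolds gives \eqref{J}
after pushforward to the ambient space and up to a mirror map. Here the
pushforward is injective, because $H$ and $\xi$ generate $H^*(X)$. The mirror
map is trivial, because $J_{d,e}$ is a polynomial in $H/z$ and $\xi/z$ times
$z^{-2(d+e)}$.

Bounding the factors of $J_{d,e}(-1)$ one at a time, we find
$\|J_{d,e}(-1)\|\le c^{d+e+1}(d!\,e!)^{-2}$ for some constant $c$. The sum in
\eqref{J} at $z=-1$ is therefore an entire function of $(q,r)$.

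\subsection{The spectrum}

\begin{proposition}[Spectrum at the unit point]\label{spectrum}
At $q=r=1$, the eigenvalues of $c_1(X)\star$ are the eight numbers
\eqref{exponents}, where
\begin{equation}\label{numerics}
 6.2<T<6.3,\qquad 0.1<a<0.2,\qquad 4.6<b<4.7 .
\end{equation}
For $n=-1,0,1$, put $\theta_n=-n\pi/6$. The equations
\begin{equation}\label{critical}
 h^3=4v,\qquad v(v+h)=1
\end{equation}
have a solution $(h_n,v_n)$ for which $4h_n+2v_n$ equals $a+\ii b$, $T$,
$a-\ii b$ respectively, and whose principal arguments satisfy
\begin{equation}\label{angles}
 |\arg h_n-\theta_n|<\frac\pi2,\qquad|\arg v_n-\theta_n|<\frac\pi2,\qquad
 3\arg h_n-\arg v_n=-2\pi n .
\end{equation}
\end{proposition}

\begin{proof}
Put $D_q=zq\partial_q$ and $D_r=zr\partial_r$. The recursion for $R_k$, together
with $H^4=\xi(\xi-H)=0$, shows that $J$ is annihilated by
\[
 D_q^4-2q(2D_q+z)(D_r-D_q)\qquad\text{and}\qquad D_r(D_r-D_q)-r .
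\]
An operator annihilating $J$ gives a relation in quantum cohomology on setting
$D_q=H$, $D_r=\xi$ and $z=0$ \cite[Section 10.3]{CK}. The classes $H,\xi$
generate the quantum algebra, since quantum corrections lower the degree. So at
$q=r=1$ this algebra is a quotient of
\[
 \C[H,\xi]\big/\bigl(H^4-4H(\xi-H),\ \xi(\xi-H)-1\bigr).
\]
The latter is spanned by the eight monomials $H^k\xi^l$ with $k\le3$ and
$l\le1$. Hence the two algebras coincide.

Let $h$ and $v$ be the values of $H$ and $\xi-H$ at a point of this algebra. The
corresponding eigenvalue is $u=4h+2v$. If $h=0$, then $v=\pm1$ and $u=\pm2$.
Otherwise \eqref{critical} holds, which means that $h=v^{-1}-v$ and
\[
 (v^3+v^2+v-1)(v^3-v^2+v+1)=0 .
\]
The first cubic has one real root $v_0$, and $0.543<v_0<0.544$. Write its other
roots as $-v_1$ and $-\bar v_1$, with $v_1=\alpha+\ii\beta$ and $\beta>0$. The
roots of the second cubic are $-v_0,v_1,\bar v_1$. Vieta's formulas give
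$\alpha=(1+v_0)/2$ and $\alpha^2+\beta^2=1/v_0$. Thus $0.77<\alpha<0.78$ and
$1.11<\beta<1.12$. Evaluating $u=4v^{-1}-2v$ at $v_0$ and $v_1$, we get
\[
 T=4v_0^{-1}-2v_0,\qquad a-\ii b=(4v_0-2)\alpha-\ii(4v_0+2)\beta .
\]
This proves \eqref{numerics}, and the other four roots give the remaining
eigenvalues.

Put $v_{-1}=\bar v_1$ and $h_n=v_n^{-1}-v_n$. For $n=0$ both numbers are
positive, so \eqref{angles} holds. For $n=1$ we have $0<\arg v_1<\pi/3$. The
number $h_1$ is a cube root of $4v_1$ with negative imaginary part, so
$\arg h_1=(\arg v_1-2\pi)/3\in(-2\pi/3,-5\pi/9)$. This gives \eqref{angles} for
$n=1$, and conjugation gives it for $n=-1$.
\end{proof}

The heights $\eta_i=\Im(e^{-\ii\phi_0}u_i)$ are a fixed positive multiple of
$\Im u_i+\Re u_i/100$. By \eqref{exponents} and \eqref{numerics},
\begin{equation}\label{order}
 \eta_1>\eta_2>\cdots>\eta_8,\qquad u_{9-i}=-u_i .
\end{equation}
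So $\phi_0$ is admissible, and \eqref{exponents} is the required order. From now
on, $y_1,\ldots,y_8$ is the basis given by \ref{factB} at phase $\phi_0$, for
some choice of signs.

\section{Bounds for the Gamma sections}\label{sec:bounds}

\subsection{Central charges}

For $E\in K_0(X)$ and $(\sigma,\tau)\in\C^2$, define the entire function
\[
 Z_E(\sigma,\tau)=\int_X\Ga_X\Ch(E)\,e^{-\sigma H-\tau\xi}
 \sum_{d,e\ge0}e^{d\sigma+e\tau}J_{d,e}(-1).
\]
Thus $\sigma=\log q$ and $\tau=\log r$. Since $\Ch(L)=e^{2\pi\ii H}$ and
$\Ch(U)=e^{2\pi\ii\xi}$,
\begin{equation}\label{galois}
 Z_{EL}(\sigma,\tau)=Z_E(\sigma-2\pi\ii,\tau),\qquad
 Z_{EU}(\sigma,\tau)=Z_E(\sigma,\tau-2\pi\ii).
\end{equation}
By homogeneity, $J_{d,e}(-z)=z^{-2(d+e)-2}z^{-\mu}J_{d,e}(-1)$. The operator
$z^{-\mu}$ preserves the Poincar\'e pairing. Hence \ref{factA} gives
\begin{equation}\label{scalar}
 f_E(z):=(2\pi z)^2\,(1,\fs(E))=Z_E(-2\log z,-2\log z).
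\end{equation}
Combining \eqref{galois} and \eqref{scalar}, we obtain the half-turn identity
\begin{equation}\label{halfturn}
 f_{ELU}(z)=f_E(e^{\pi\ii}z).
\end{equation}

\subsection{Two integral representations}

Put
\[
 \kappa(s)=\frac{\Gamma(s)^5}{\Gamma(2s)},\qquad
 \mathcal K_s(r)=\int_0^\infty p^{-s}e^{-p-r/p}\,\frac{dp}p,\qquad
 g_\OO(s)=1,\qquad g_{S_0}(s)=\frac4{1+e^{2\pi\ii s}} .
\]
For $E=\OO$ or $S_0$, the function $g_E$ has period one and $\Ch(E)=g_E(H)$. The
function $\mathcal K_s(r)$ is entire in $s$, and
$|\mathcal K_s(r)|\le\mathcal K_{\Re s}(r)$. It equals
$2r^{-s/2}K_s(2\sqrt r)$, where $K_s$ is the modified Bessel function. The
series for $K_s$ \cite[10.25.2, 10.27.4, 10.32.10]{DLMF} becomes
\begin{equation}\label{bessel}
 \mathcal K_s(r)=\sum_{n\ge0}\frac{(-r)^n}{n!}
 \bigl(\Gamma(-s-n)+r^{-s}\Gamma(s-n)\bigr),
\end{equation}
locally uniformly for $s\notin\Z$.

\begin{proposition}[Mellin integral]\label{mellin}
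For $E\in\{\OO,S_0\}$ and $q,r>0$, with real logarithms,
\begin{equation}\label{mellinformula}
 Z_E(\log q,\log r)=\frac1{2\pi\ii}\int_{\Re s=1/4}
 g_E(s)\,\kappa(s)\,q^{-s}\,\mathcal K_s(r)\,ds .
\end{equation}
\end{proposition}

\begin{proof}
We show that both sides equal the same sum of residues. For every $k\in\Z$ we
have $\Gamma(1+D)R_k(D,-1)=D\,\Gamma(D-k)$. Hence the $(d,e)$ term of $Z_E$ is
$\int_X\Phi(H,\xi)$, where
\[
 \Phi(s,t)=\tfrac12s^4g_E(s)\kappa(s-d)\,q^{d-s}\cdot t\,\Gamma(t-e)\cdot
 (t-s)\,\Gamma(t-s+d-e)\cdot r^{e-t}
\]
is holomorphic near the origin. Checking on monomials, one sees that
\[
 \int_X\Phi(H,\xi)=\Res_{s=0}\,2s^{-5}\bigl(\Phi(s,s)-\Phi(s,0)\bigr).
\]
Now use that $x\Gamma(x-n)$ has the value $(-1)^n/n!$ at $x=0$ if $n\ge0$, and
the value zero if $n<0$. After the substitution $s\mapsto s+d$, the term
$-\Phi(s,0)$ produces the first summand of \eqref{bessel} with $n=e$. The term
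$\Phi(s,s)$ produces the second summand with $n=e-d$, and vanishes if $e<d$.
Summing over $e$ and then over $d$ gives
\begin{equation}\label{residues}
 Z_E(\log q,\log r)=\sum_{d\ge0}\ \Res_{s=-d}\ g_E(s)\kappa(s)q^{-s}\mathcal K_s(r).
\end{equation}

The points $s=-d$ are the only poles to the left of the contour, since the
zeros of $1/\Gamma(2s)$ cancel the poles of $g_{S_0}$ there. By Stirling's
formula the integrand decays exponentially in vertical strips, so we may move
the contour $n$ units to the left. For $\Re s=1/4$ and $k\ge1$,
\[
 \left|\frac{\kappa(s-k)}{\kappa(s-k+1)}\right|
 =\frac{2\,|2(s-k)+1|}{|s-k|^4}\le\frac4{|s-k|^3}\le\frac{10}{k^3}.
\]
Also $|\mathcal K_{s-n}(r)|\le\Gamma(n-1/4)\le2\,n!$, and $g_E$ is bounded on
$\Re s=1/4$. The shifted integral is therefore $O((10q)^n/n!^2)$, which tends to
zero. So the right side of \eqref{mellinformula} also equals \eqref{residues}.
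\end{proof}

For $x\in\R^4$, put
\[
 W_1=e^{x_1}+e^{x_2}+e^{x_4-x_1-x_2}\cosh^2(x_3/2)+e^{-x_4},\qquad
 W_2=e^{x_4}+e^{-x_4}.
\]
The product of the four terms of $W_1$ is $\cosh^2(x_3/2)\ge1$. By the
arithmetic--geometric mean inequality,
\begin{equation}\label{amgm}
 W_1\ge4,\qquad W_2\ge2 .
\end{equation}

\begin{proposition}[Laplace integral]\label{laplace}
For $\Re h>0$ and $\Re v>0$, with principal logarithms,
\begin{equation}\label{laplaceformula}
 Z_\OO\bigl(3\log h-\log(4v),\ \log v+\log(v+h)\bigr)
 =\int_{\R^4}e^{-hW_1-vW_2}\,dx,
\end{equation}
and the integral converges absolutely.
\end{proposition}

\begin{proof}
Suppose first that $h,v>0$. Apply the formula
$e^{-m}=\frac1{2\pi\ii}\int_{\Re s=1/4}\Gamma(s)m^{-s}ds$ to the term
$m=he^{x_4-x_1-x_2}\cosh^2(x_3/2)$ of the exponent. The four variables then
separate, and their integrals are
\begin{gather*}
 \int_\R e^{sx-he^x}dx=h^{-s}\Gamma(s)\quad\text{(twice)},\qquad
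 \int_\R\cosh^{-2s}(x/2)\,dx=\frac{4^s\,\Gamma(s)^2}{\Gamma(2s)},\\
 \int_\R e^{-sx-ve^x-(v+h)e^{-x}}dx=v^s\,\mathcal K_s(v(v+h)).
\end{gather*}
Each converges absolutely and $\Gamma(s)$ is integrable on the contour, so
Fubini's theorem applies. Multiplying them together with $\Gamma(s)h^{-s}$ gives
$\kappa(s)q^{-s}\mathcal K_s(r)$, where $q=h^3/(4v)$ and $r=v(v+h)$. Thus
Proposition~\ref{mellin} proves \eqref{laplaceformula} for $h,v>0$.

Since $W_1,W_2>0$, the integral converges absolutely and locally uniformly for
$\Re h,\Re v>0$. Both sides are holomorphic on this domain, so they agree on it.
\end{proof}

\subsection{The four bounds}

\begin{proposition}[Bounds along rays]\label{bounds}
As $z\to0$,
\begin{align*}
 f_{L^{-1}}(z)&=O(e^{-u_1/z})\quad\text{on }\arg z=\pi/6,&
 f_{\OO}(z)&=O(e^{-u_3/z})\quad\text{on }\arg z=0,\\
 f_{L}(z)&=O(e^{-u_7/z})\quad\text{on }\arg z=-\pi/6,&
 f_{S_0}(z)&=O(e^{-u_4/z})\quad\text{on }\arg z=0 .
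\end{align*}
\end{proposition}

\begin{proof}
Let $n\in\{-1,0,1\}$, $\arg z=\theta_n$ and $|z|\le1$. By \eqref{angles}, the
numbers $h=h_n/z$ and $v=v_n/z$ have positive real parts. By \eqref{critical}
and \eqref{angles},
\[
 3\log h-\log(4v)=-2\log z-2\pi\ii n,\qquad \log v+\log(v+h)=-2\log z .
\]
(In the second equation, both sides are logarithms of $z^{-2}$ with imaginary
part in $(-\pi,\pi)$.) So \eqref{galois}, \eqref{scalar} and
Proposition~\ref{laplace} give
\[
 f_{L^n}(z)=\int_{\R^4}e^{-(h_nW_1+v_nW_2)/z}\,dx .
\]
Put $w(x)=\Re(e^{-\ii\theta_n}h_n)W_1+\Re(e^{-\ii\theta_n}v_n)W_2$. Both
coefficients are positive, so $e^{-w}$ is integrable. By \eqref{amgm},
$w\ge c:=\Re\bigl(e^{-\ii\theta_n}(4h_n+2v_n)\bigr)$. Hence
\[
 |f_{L^n}(z)|\le\int_{\R^4}e^{-w/|z|}dx\le e^{-c/|z|}\int_{\R^4}e^{c-w}dx
 =O\bigl(e^{-(4h_n+2v_n)/z}\bigr).
\]
These are the three bounds for line bundles.

For $S_0$, let $0<z\le1$ and take absolute values in \eqref{mellinformula} with
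$q=r=z^{-2}$. For some constant $c'$ we get
\[
 |f_{S_0}(z)|\le c'z^{1/2}\,\mathcal K_{1/4}(z^{-2})
 =c'z^{3/4}\int_0^\infty p^{-1/4}e^{-(p+1/p)/z}\,\frac{dp}p .
\]
Since $p+1/p\ge2$, the last integral is at most
$e^{2-2/z}\mathcal K_{1/4}(1)$.
\end{proof}

\section{Canonical columns and Stokes data}\label{sec:columns}

\subsection{From bounds to vanishing coefficients}

Angle brackets now denote the linear span.

\begin{lemma}[Growth along a ray]\label{growth}
Let $|\theta-\phi_0|\le\pi/2$. Then $f_E(z)=O(e^{-u_k/z})$ as $z\to0$ on
$\arg z=\theta$ if and only if
\[
 \fs(E)\in\bigl\langle\,y_i:\ \Re(e^{-\ii\theta}u_i)\ge\Re(e^{-\ii\theta}u_k)\,\bigr\rangle .
\]
\end{lemma}

\begin{proof}
Write $\fs(E)=\sum c_iy_i$. The ray lies in the sector of \ref{factB}, so
\[
 f_E(z)=(2\pi z)^2\sum_ic_i\,e^{-u_i/z}\bigl((1,\psi_i)+O(z)\bigr).
\]
This proves that the condition is sufficient. For the converse, note that
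$(1,\psi_i)\ne0$, because $(1,e_i)=(e_i,e_i)\neq0$. Let $m$ be the least value
of $\Re(e^{-\ii\theta}u_i)$ with $c_i\ne0$, and let $M$ be the set of such
indices attaining it. If $m<\Re(e^{-\ii\theta}u_k)$, the bound on $f_E$ forces
\[
 \sum_{i\in M}c_i\,(1,\psi_i)\exp\bigl(-\ii x\Im(e^{-\ii\theta}u_i)\bigr)
 \longrightarrow0\qquad\text{as }x=1/|z|\to\infty .
\]
But the frequencies are distinct, so this sum has mean square
$\sum_{i\in M}|c_i(1,\psi_i)|^2>0$. This is a contradiction.
\end{proof}

\begin{corollary}[Four sections]\label{four}
One has
\[
 \fs(\OO)\in\langle y_3\rangle,\qquad \fs(S_0)\in\langle y_3,y_4\rangle,\qquad
 \fs(L)\in\langle y_3,y_7\rangle,\qquad \fs(L^{-1})\in\langle y_1,y_3\rangle .
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{growth} to Proposition~\ref{bounds}. For $\theta=0$, the two
largest real parts are $u_3=T$ and $u_4=2$. For $\theta=-\pi/6$, the values of
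$2\Re(e^{-\ii\theta}u)=\sqrt3\,\Re u-\Im u$ at $u_3,u_7,u_8,u_4$ are
\[
 \sqrt3\,T\ >\ b+\sqrt3\,a\ >\ b-\sqrt3\,a\ >\ 2\sqrt3,
\]
by \eqref{numerics}. The other four values are their negatives. The case
$\theta=\pi/6$ is the complex conjugate of this one.
\end{proof}

\begin{corollary}[Half-turn]\label{flags}
For $1\le k\le8$,
\[
 \fs(E)\in\langle y_1,\ldots,y_k\rangle\quad\Longleftrightarrow\quad
 \fs(ELU)\in\langle y_{9-k},\ldots,y_8\rangle .
\]
\end{corollary}

\begin{proof}
For $\theta=\phi_0\pm\pi/2$ we have $\Re(e^{-\ii\theta}u_i)=\pm\eta_i$. By
Lemma~\ref{growth} and \eqref{order}, the left condition says that
$f_E=O(e^{-u_k/z})$ on $\arg z=\phi_0+\pi/2$. The right condition says that
$f_{ELU}=O(e^{u_k/z})$ on $\arg z=\phi_0-\pi/2$. These two statements are
equivalent by \eqref{halfturn}.
\end{proof}

\subsection{Triangularity}

Put $b_i=\fs(B_i)$. By \ref{factA} and Proposition~\ref{collection},
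$[b_i,b_i)=1$ and $[b_i,b_l)=0$ for $i>l$. The canonical columns satisfy the same
relations. Indeed, on $\arg z=\phi_0+\pi/2$ we have
\[
 [y_i,y_l)=e^{(u_i-u_l)/z}\bigl((\psi_i,\psi_l)+O(z)\bigr),\qquad
 |e^{(u_i-u_l)/z}|=e^{(\eta_i-\eta_l)/|z|}.
\]
The left side is constant, and the right side tends to $1$ if $i=l$ and to $0$
if $i>l$.

\begin{lemma}[Identifying one column]\label{gram}
Suppose that $b_i=\pm y_i$ for all $i$ in a set $I$. If $k\notin I$ and
$b_k\in\langle y_k\rangle+\langle y_i:i\in I\rangle$, then $b_k=\pm y_k$.
\end{lemma}

\begin{proof}
Write $b_k=\sum c_iy_i$. Let $l$ be the largest index with $c_l\ne0$. If $l>k$,
then $l\in I$ and $c_l=[y_l,b_k)=\pm[b_l,b_k)=0$, a contradiction. Next let $l$
be the smallest index with $c_l\ne0$. If $l<k$, then
$c_l=[b_k,y_l)=\pm[b_k,b_l)=0$, again a contradiction. So $b_k=c_ky_k$, and
$c_k^2=[b_k,b_k)=1$.
\end{proof}

\subsection{The eight columns and the connection matrices}

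\begin{proof}[Proof of Theorem~\ref{main}]
We apply Lemma~\ref{gram} eight times, using the classes \eqref{classes}.

By Corollary~\ref{four}, $b_3=\fs(\OO)$ lies in $\langle y_3\rangle$, so
$b_3=\pm y_3$. The same corollary gives
\[
 b_1\in\langle y_1,y_3\rangle,\qquad
 b_4=\fs(S_0)-4\fs(\OO)\in\langle y_3,y_4\rangle,\qquad
 b_7\in\langle y_3,y_7\rangle .
\]
Hence $b_k=\pm y_k$ for $k=1,4,7$.

The next three columns come from Corollary~\ref{flags}.
\begin{itemize}[itemsep=2pt,topsep=2pt]
\item Since $\fs(L^{-1})\in\langle y_1\rangle$, we have
$b_8=\fs(U)\in\langle y_8\rangle$. So $b_8=\pm y_8$.
\item Since $\fs(L)\in\langle y_7,y_8\rangle$, we have
$\fs(U^{-1})\in\langle y_1,y_2\rangle$. So $b_2=\fs(U^{-1})-b_1$ lies in
$\langle y_1,y_2\rangle$, and $b_2=\pm y_2$.
\item Since $\fs(\OO)\in\langle y_1,y_2,y_3\rangle$, we have
$\fs(LU)\in\langle y_6,y_7,y_8\rangle$. So $b_6=\fs(LU)-5b_8-b_7$ lies in
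$\langle y_6,y_7,y_8\rangle$, and $b_6=\pm y_6$.
\end{itemize}
Seven columns are now identified. The hypothesis of Lemma~\ref{gram} therefore
holds automatically for $k=5$, and $b_5=\pm y_5$.

Changing the sign of $\psi_i$ changes the sign of $y_i$. So there is a choice of
normalized idempotents for which $y_i=\fs(B_i)$ for all $i$. The exponents are
\eqref{exponents}, and the collection is full exceptional by
Proposition~\ref{collection}. By \ref{factA}, the Stokes matrix is
$(\chi(B_i,B_l))$, which is \eqref{stokes} by the same proposition. The
definition of $\fs$ shows that $\mathcal C_{\phi_0}$ has columns
$(2\pi)^{-2}\Ga_X\Ch(B_i)$. These are computed from \eqref{gammalog} and
\eqref{characters}, after multiplying the $H^{2p}$ component of each character
by $(2\pi\ii)^p$.

This is the assertion of Gamma conjecture II \cite[Conjecture 4.6.1]{GGI} at the
unit point and phase $\phi_0$. Its validity does not depend on these two choices
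\cite[Remark 4.6.3]{GGI}.
\end{proof}

\begingroup\small\raggedright
\endgroup
\end{document}
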